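# Freezing of vortex leapfrogging and quantized phase slippage in an expanding fluid of light

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that vortices imprinted on a defocusing beam obey the point-vortex law supplemented by the background flow. The result holds in the wide-beam limit, for any smooth beam up to wave breaking and any neutral, non-colliding cluster whose size is of the order of the geometric mean of the beam radius and the healing length. For Thomas–Fermi beams and sufficiently divergent beams it holds uniformly over an infinite propagation distance. On the axis, the outward flow disappears when time is measured by the accumulated nonlinear phase, and leapfrogging freezes after an explicit number of passages. Within modulation theory, we also obtain in closed form the phase drift across a dispersive shock wave. It consists of a Josephson term and a train of discrete $2\pi$ slips, which exists only above a velocity threshold.

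---

In an ideal plane fluid, two coaxial vortex pairs can overtake each other indefinitely [1,2]. Baker-Rasooli, du Toit, Pavloff and Glorieux recently observed this leapfrogging in a fluid of light [3]. They reproduced the trajectories numerically by adding the measured outward velocity of the beam to the point-vortex equations, and found that this flow eventually stops the motion. They also identified a dispersive shock wave (DSW) as a source of phase slippage, and evaluated its rate by numerical integration.

The model of Ref. [3] lies outside the existing derivations of vortex dynamics. The point-vortex law has been proved on a uniform background [4], recently with its first correction [5]. Static inhomogeneous backgrounds [6] and leapfrogging rings [7] have also been treated. A spreading beam is a compressible flow whose speed is comparable to that of sound and whose density changes by a finite factor. For such backgrounds we know only formal motion laws [8].

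In this Letter, we derive the model from the nonlinear Schrödinger equation and solve it on the beam axis. We then determine when a DSW produces phase slips, and at what frequency. Proofs are given in the End Matter.

Let $R$ be the beam radius, $\xi$ the input healing length and $h=\xi/R$. With $x=\boldsymbol r/R$ and $t=h\tau$, Eq. (2) of Ref. [3] becomes
$$
ih\,\partial_t\psi=-\tfrac12h^2\Delta\psi+|\psi|^2\psi .\tag{1}
$$
The vortex-free beam $\Phi$ solves (1) with $\Phi(\cdot,0)=A_0e^{i\Theta_0/h}$, where $A_0$ and $\Theta_0$ are real Schwartz functions, for instance a Gaussian and zero. As $h\to0$, its amplitude and velocity solve the Euler equations
$$
\partial_tA^0+V^0\!\cdot\nabla A^0+\tfrac12A^0\operatorname{div}V^0=0,\qquad
\partial_tV^0+V^0\!\cdot\nabla V^0+\nabla (A^0)^2=0 .
$$
The breaking time $T_*$ is the lifespan of the smooth solution. We follow a fluid particle, $\dot X=V^0(X,t)$ with $A_0(X(0))\neq0$, and set
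$$
\rho_c(t)=A^0(X,t)^2,\qquad M(t)=\nabla V^0(X,t)=\tfrac12(\operatorname{tr}M)\,\mathbb 1+S(t).
$$
Then $\dot\rho_c=-\rho_c\operatorname{tr}M$, and $S$ is the traceless strain.

Vortices a distance $d$ apart move each other at speed $h/d$, whereas the background deforms the cluster at a speed of order $d$. The two effects compete when $d\sim\varepsilon:=\sqrt h$, which is the physical length $\sqrt{R\xi}$. We therefore study
$$
w=\psi/\Phi,\qquad u(y,t)=w(X(t)+\varepsilon y,t),
$$
in which the core size is $\sigma(t)=\varepsilon/\sqrt{2\rho_c(t)}$. Vortices of charges $\ell_j=\pm1$ are imprinted through
$$
u(y,0)=\prod_{j=1}^n f\!\left(\frac{|y-z_j(0)|}{\sigma(0)}\right)e^{i\ell_j\theta_j}.\tag{2}
$$
Here $\theta_j$ is the polar angle about $z_j(0)$, and $f(r)e^{i\theta}$ is the standard vortex solution of $\Delta u+(1-|u|^2)u=0$.

We compare the vorticity $Ju=\det\nabla u$ with $\mu_z=\pi\sum_j\ell_j\delta_{z_j}$. The norm $\|\mu\|_L$ is the supremum of $\langle\varphi,\mu\rangle$ over functions $\varphi$ supported in the disc $B_L$ with $|\nabla\varphi|\le1$.

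**Theorem 1.** *Let $\sum_j\ell_j=0$ and $T<T_*$. Let $z(t)$ be a collision-free solution on $[0,T]$ of*
$$
\dot z_j=M(t)z_j+v_j(z),\qquad v_j(z)=\sum_{l\ne j}\ell_l\frac{(z_j-z_l)^\perp}{|z_j-z_l|^2},\tag{3}
$$
*where $(y_1,y_2)^\perp=(-y_2,y_1)$. Then the solution of (1) with data (2) satisfies, for every $L$,*
$$
\lim_{h\to0}\ \sup_{0\le t\le T}\|Ju(t)-\mu_{z(t)}\|_L=0 .
$$

Equation (3) is the model of Ref. [3], with the background velocity linearized across the cluster. No symmetry of the beam or of the cluster is required, and no additional vorticity survives in the limit.

The difficulty is that the flow does work on the cores, whose energy diverges logarithmically, while the proof needs the energy balance up to $o(1)$. We use a relative energy that remains regular in the dark tails of the beam. The work of the expansion then cancels by two-dimensional scale invariance, and the work of the strain is eliminated with the vorticity equation.

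Now normalize $\rho_c(0)=1$ and put
$$
z_j=a(t)\,Z_j(s(t)),\qquad a=\rho_c^{-1/2},\qquad s(t)=\int_0^t\rho_c\,dt'.\tag{4}
$$
This is a change of variables of Lundgren's type [9]. It turns (3) into $dZ_j/ds=v_j(Z)+a^2SZ_j$. On the axis of a round beam $S=0$, so the background drops out.

The variables (4) are measurable. The factor $a$ is the growth of the local healing length. To leading order, $\Delta\phi=s/h$ is the nonlinear phase accumulated on the axis.

The lens transformation [10] extends the result to infinite distance for two families of round beams:

* **Divergent beams**, $\Phi(\cdot,0)=A_0(|x|)e^{i\kappa|x|^2/2h}$ with $A_0(0)=1$ and $\kappa T_*>1$. Here $T_*$ is the breaking time of the collimated beam $A_0$.
* **The collimated Thomas–Fermi beam**, $\Phi(\cdot,0)=\eta$, where $\eta>0$ is the ground state of $-\frac12h^2\Delta\eta+|x|^2\eta+\eta^3=\eta$. Its intensity tends to $(1-|x|^2)_+$, and $a(t)=\sqrt{1+2t^2}$.

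**Theorem 2.** *For these beams $s_\infty=\lim_{t\to\infty}s(t)$ is finite, and it equals $\pi/(2\sqrt2)$ for the Thomas–Fermi beam. Let $X=0$ and $\sum_j\ell_j=0$. Let $Z$ be a collision-free solution of $dZ_j/ds=v_j(Z)$ on $[0,s_\infty]$, and imprint (2) with $z(0)=Z(0)$. Then, for every $L$,*
$$
\lim_{h\to0}\ \sup_{0\le t<\infty}\big\|J[w(\varepsilon a(t)\,\cdot\,,t)]-\mu_{Z(s(t))}\big\|_L=0 .
$$

The vortex pattern thus freezes into $Z(s_\infty)$ and is afterwards only magnified. This is a nonlinear counterpart of the bounded rotation of vortices in a freely diffracting beam [11].

Consider the initial state of Ref. [3], with opposite charges at $(0,\pm(\Delta R+\Delta r)/2)$ and at $(0,\pm(\Delta R-\Delta r)/2)$, in units of $\xi$. Set $k=\Delta r^2/(\Delta R^2-\Delta r^2)$. By (4), Love's solution [2] applies with $\Delta\phi$ as the time. The pairs leapfrog if and only if $k<1$, whatever the strength of the outward flow. One passage occurs each time $\Delta\phi$ increases by
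$$
P=2\,\Delta R^2\;\frac{E(k^2)-(1-k^2)K(k^2)}{k\,(1-k^2)},\tag{5}
$$
where $K$ and $E$ are the complete elliptic integrals.

The limiting trajectories therefore complete exactly $N=\lfloor s_\infty/(hP)\rfloor$ passages, provided this ratio is not an integer. For the Thomas–Fermi beam,
$$
N=\left\lfloor\frac{\pi R}{2\sqrt2\,\xi\,P}\right\rfloor,\qquad
\frac{\pi R}{2\sqrt2\,\xi\,P}\simeq\frac{R}{\sqrt2\,\xi\,\Delta r^2}\quad(k\ll1).\tag{6}
$$
Any value of $N$ can be reached in a sufficiently wide beam. On the axis, the outward flow stops leapfrogging because the available nonlinear phase is finite. It leaves the shape of the orbit unchanged.

We turn to the one-dimensional DSW of Ref. [3], in units where $h=1$. It joins a right state $\rho_R=1$, $v_R=0$ to a left state with velocity $0<v_L<2$ and $\sqrt{\rho_L}=1-v_L/2$. The phase difference across it drifts at a rate $\Gamma$. Within Whitham modulation theory, the framework used in Ref. [3], we find
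$$
\Gamma=\tfrac34v_L^2-v_L-2\pi\nu,\qquad
\nu=\begin{cases}0,&v_L\le1,\\[4pt]
\dfrac{(v_L-1)(2-v_L)}{E(m)-(1-\sqrt m)K(m)},&v_L>1,\end{cases}\tag{7}
$$
with $m=(2/v_L-1)^2$.

The polynomial part is the Josephson–Anderson term [12], the difference of $\rho+v^2/2$ between the two sides. A Galilean boost by $v_0$ changes it by $v_0(v_L-v_R)$, so its sign cannot signal dissipation. The frequency $\nu$ is Galilean invariant. It counts the density troughs that cross the vacuum point [13], where each touches zero and releases $2\pi$.

This refines the picture of a continuous slippage proposed in Ref. [3]. Below $v_L=1$ the modulated wave has no phase slips. Above it the slips are discrete and periodic, with $\nu\simeq v_L-1$ at onset.

In summary, we have justified the point-vortex model in a moving compressible background and obtained closed expressions for the number of leapfrogs and for the slip frequency. The theorems concern an ideal Kerr medium and give no convergence rate. For a collimated Gaussian beam they stop at wave breaking. They do not cover separations of a few healing lengths, as used in Ref. [3], so we make no quantitative comparison with those data. Equation (7) is a result of modulation theory and is not claimed as a theorem about Eq. (1).

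## End Matter

### Appendix A: Notation and known results

Write
$$
p(u)=\operatorname{Im}(\bar u\nabla u),\qquad \mathsf T(u)=\operatorname{Re}(\nabla u\otimes\nabla\bar u),\qquad e_\sigma(u)=\tfrac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\sigma^2},
$$
so that $Ju=\frac12\operatorname{curl}p(u)$. Let $\gamma=\lim_{r\to\infty}\big[\int_{B_r}e_1(fe^{i\theta})-\pi\log r\big]$, which is the Bethuel–Brezis–Hélein core constant [14]. We use four published results. In the first two, convergence is in the norm $\|\cdot\|$ of the disc concerned.

**(F1)** [15] Suppose $\int e_\sigma(u_\sigma)\le C|\log\sigma|$ on a disc. Then a subsequence of $Ju_\sigma$ converges to $\pi\sum d_l\delta_{y_l}$, with integers $d_l$ satisfying $\pi\sum|d_l|\le\liminf|\log\sigma|^{-1}\int e_\sigma(u_\sigma)$.

**(F2)** [15] If $Ju_\sigma\to\pm\pi\delta_{y_0}$ on $B_\delta(y_0)$, then $\liminf\big[\int_{B_\delta(y_0)}e_\sigma(u_\sigma)-\pi\log(\delta/\sigma)\big]\ge\gamma$.

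**(F3)** [16] For $T<T_*$ and small $h$, one has $\Phi=Ae^{i\Theta/h}$ with $A$ complex, $V=\nabla\Theta$, and
$$
\partial_t\Theta+\tfrac12|V|^2+|A|^2=0,\qquad \mathcal TA=\tfrac{ih}2\Delta A,\qquad \mathcal T:=\partial_t+V\!\cdot\nabla+\tfrac12\operatorname{div}V .
$$
Moreover $(A,V)=(A^0,V^0)+O(h)$ in every Sobolev norm, uniformly on $[0,T]$.

**(F4)** [17] Near the origin, $\eta=\sqrt{1-|x|^2}+O(h^2)$ in $C^1$. If $\eta we^{-it/h}$ solves (1) with the added potential $|x|^2$, then the integral of $\frac12\eta^2|\nabla w|^2+\eta^4(|w|^2-1)^2/(2h^2)$ is conserved.

The data (2) are smooth and the solutions retain their regularity, which justifies the integrations by parts below. Constants $C$ are independent of $h$, $t$ and $L$. Errors $O(\varepsilon)$ and $o(1)$ refer to $h\to0$ at fixed $L$, uniformly in time.

For a neutral configuration $z$, define
$$
W(z)=-\pi\sum_{j\ne l}\ell_j\ell_l\log|z_j-z_l|,\qquad p_z(y)=\sum_j\ell_j\frac{(y-z_j)^\perp}{|y-z_j|^2}.
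$$
Neutrality gives $p_z=O(|y|^{-2})$ and $\sum_jz_j\cdot\nabla_jW=\pi n$. We also have $\nabla_jW=2\pi\ell_jv_j^\perp$, and the classical expansion [14]
$$
\tfrac12\int_{B_L\setminus\cup B_\delta(z_j)}|p_z|^2=n\pi\log\tfrac1\delta+W(z)+O(\delta)+O(L^{-2}).\tag{8}
$$
If $\varphi$ is compactly supported and affine near each $z_j$, then
$$
-\tfrac12\int\nabla\nabla^\perp\varphi:p_z\otimes p_z=\pi\sum_j\ell_j\,\nabla\varphi(z_j)\cdot v_j(z).\tag{9}
$$
Indeed, $p_z\otimes p_z-\frac12|p_z|^2\mathbb 1$ is divergence free away from the vortices, and its flux through a small circle about $z_j$ tends to $2\pi\ell_jv_j^\perp$.

### Appendix B: Balance laws

*Energy.* Write $\psi=(A+b)e^{i\Theta/h}$ and $q=|A+b|^2-|A|^2$. By (F3),
$$
\mathcal Tb=\tfrac{ih}2\Delta b-\tfrac ih\,q\,(A+b),\qquad
\partial_tq+\operatorname{div}(qV)=-h\operatorname{div}\operatorname{Im}\big[(\bar A+\bar b)\nabla b+\bar b\,\nabla A\big].
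$$
Define the relative energy density $e=\frac12|\nabla b|^2+q^2/(2h^2)$, in the spirit of modulated energies [18]. Put $\mathcal H=\rho_c^{-1}\int e\,dx$ and $Q=\int|b|^2dx$.

When $\int e$ is differentiated, the terms $\pm h^{-1}\nabla q\cdot\operatorname{Im}[(\bar A+\bar b)\nabla b]$ cancel. One integration by parts then leaves the exact identities
$$
\begin{aligned}
\frac{d}{dt}\int e&=-\int\Big[(\operatorname{div}V)\,e+S_V:\mathsf T(b)+\tfrac12\nabla\operatorname{div}V\cdot\operatorname{Re}(b\nabla\bar b)+\frac qh\operatorname{Im}(\bar b\,\Delta A)\Big],\\
\dot Q&=2\int\frac qh\operatorname{Im}(\bar bA),
\end{aligned}\tag{10}
$$
where $S_V$ is the traceless part of $\nabla V$. The last two terms of the first line, and the integrand of $\dot Q$, are bounded by $C|b|\sqrt e$. No division by $A$ occurs. Conservation of mass gives $Q\le C$.

Assume now that $\mathcal H\le C|\log\varepsilon|$. On $|y|<L$ we have
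$$
|A|^2=\rho_c+O(\varepsilon),\qquad \nabla V=M+O(\varepsilon),\qquad b=A(u-1).
$$
The bound on $q$ shows that $u$ is bounded in $L^4(B_L)$. Also $\nabla_yb=A\nabla u+O(\varepsilon)|u-1|$. Hence, on $|y|<L$ and up to $o(1)$ in $L^1$,
$$
\rho_c^{-1}e\,dx=e_\sigma(u)\,dy,\qquad \rho_c^{-1}\mathsf T(b)\,dx=\mathsf T(u)\,dy .\tag{11}
$$
This region contributes $o(1)$ to $\int|b|\sqrt e\,dx$, since its area is $O(\varepsilon^2)$.

Let $\mathcal H_L$ be the part of $\mathcal H$ carried by $|y|>L$. Because $\dot\rho_c=-\rho_c\operatorname{tr}M$, the coefficient of $e$ in $\dot{\mathcal H}$ is proportional to $\operatorname{div}V-\operatorname{tr}M$, which is $O(\varepsilon)$ on $|y|<L$. Therefore
$$
\Big|\dot{\mathcal H}+S:\!\int_{B_L}\!\mathsf T(u)\Big|+|\dot Q|\le C(\mathcal H_L+Q)+o(1).\tag{12}
$$

*Vorticity.* Let $\rho=|\Phi|^2$ and $U=(h\nabla_x\arg\Phi-\dot X)/\varepsilon$. In the variable $y$,
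$$
\partial_tu+U\!\cdot\nabla u=\frac i{2\rho}\operatorname{div}(\rho\nabla u)-\frac{i\rho}{\varepsilon^2}(|u|^2-1)u .
$$
On $B_L$ we have $\rho=\rho_c+O(\varepsilon)$, $\nabla\rho=O(\varepsilon)$ and $U=My+O(\varepsilon)$. With $q=\rho(|u|^2-1)$, mass conservation reads
$$
\partial_tq+\operatorname{div}\big(qU+\rho\,p(u)\big)=0 .\tag{13}
$$
Inserting the equation for $u$ into $\partial_tJu=\operatorname{curl}\operatorname{Im}(\partial_t\bar u\,\nabla u)$ gives, for a test function $\varphi(y,t)$,
$$
\frac d{dt}\langle\varphi,Ju\rangle=\langle\partial_t\varphi+U\!\cdot\nabla\varphi,Ju\rangle-\tfrac12\!\int\!\nabla\nabla^\perp\varphi:\mathsf T(u)+\int\!\nabla^\perp\varphi\cdot\Big[\frac{\mathsf T(u)}{2\rho}+\frac{(|u|^2-1)^2}{4\varepsilon^2}\Big]\nabla\rho .
$$
The last integral is $O(\varepsilon|\log\varepsilon|)$, and so is the error made in replacing $U$ by $My$. With $\mathcal D=\partial_t+My\cdot\nabla$, we obtain
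$$
\frac d{dt}\langle\varphi,Ju\rangle=\langle\mathcal D\varphi,Ju\rangle-\tfrac12\int\nabla\nabla^\perp\varphi:\mathsf T(u)+o(1).\tag{14}
$$

*Work of the strain.* Let $\varphi_S$ be the quadratic form with $\nabla^\perp\varphi_S=Sy$. Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and supported in $[0,2)$, and set $\varphi_L=\chi(|y|/L)\varphi_S$. By homogeneity $|\nabla^2\varphi_L|\le C$, so
$$
\int\nabla\nabla^\perp\varphi_L:\mathsf T(u)=S:\!\int_{B_L}\!\mathsf T(u)+O(\mathcal H_L)+o(1).
$$
Using (14) with $\varphi=\varphi_L$, we can eliminate the stress from (12):
$$
\frac d{dt}\big(\mathcal H-2\langle\varphi_L,Ju\rangle\big)=-2\langle\mathcal D\varphi_L,Ju\rangle+O(\mathcal H_L+Q)+o(1).
$$

The point vortices obey the same law without remainder. To see this, let
$$
\mathcal H_0=n\big(\pi\log\sigma^{-1}+\gamma\big)+W(z(t)).
$$
Along (3), the expansion contributes $-\frac12n\pi\operatorname{tr}M$ to $\dot{\mathcal H}_0$ through $\sigma$, and the opposite amount through $W$. What remains is
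$$
\dot{\mathcal H}_0=2\pi\sum_j\ell_j\,v_j^\perp\cdot Sz_j=2\pi\sum_j\ell_j\,v_j\cdot\nabla\varphi_S(z_j).
$$
Hence $\frac d{dt}(\mathcal H_0-2\langle\varphi_S,\mu_z\rangle)=-2\langle\mathcal D\varphi_S,\mu_z\rangle$. When $B_L$ contains the $z_j$, the excess energy $D=\mathcal H-\mathcal H_0$ therefore satisfies
$$
\Big[D-2\langle\varphi_L,Ju-\mu_z\rangle\Big]_0^t\le-2\!\int_0^t\!\langle\mathcal D\varphi_L,Ju-\mu_z\rangle+C\!\int_0^t\!(\mathcal H_L+Q)+o(1).\tag{15}
$$

### Appendix C: Proof of Theorem 1

We follow the compactness strategy of Refs. [4], with (15) replacing conservation of energy. Choose $r$ and $L_0$ so that the discs $B_{2r}(z_j(t))$ are disjoint and contained in $B_{L_0}$ for all $t\le T$. Take $L\ge L_0$.

*Step 1: initial data.* For the product (2), $Ju(0)\to\mu_{z(0)}$. Each disc $B_\delta(z_j)$ carries the energy $\pi\log(\delta/\sigma)+\gamma+O(\delta)+o(1)$. Outside these discs, the energy in $B_L$ tends to (8).

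By neutrality, for $|y|\ge L_0$,
$$
|u-1|\le C/|y|,\qquad|\nabla u|\le C/|y|^2,\qquad 0\le1-|u|^2\le C\sigma^2/|y|^2 .
$$
It follows that $Q(0)=O(\varepsilon^2|\log\varepsilon|)$ and $\mathcal H_L(0)\le CL^{-2}+o(1)$. Letting $\delta\to0$ and $L\to\infty$ gives $D(0)\to0$.

*Step 2: limiting trajectories.* Let $t_h\le T$ be the largest time up to which
$$
D\le1,\qquad\|Ju-\mu_z\|_{L_0}\le\pi r/4 .
$$
Both quantities are continuous in time, and Appendix B applies on $[0,t_h]$.

Take any sequence of times in $[0,t_h]$, with $h\to0$. By (11) and (F1), a subsequence of $Ju$ converges on every $B_L$ to a sum of atoms whose degrees satisfy $\sum|d_l|\le n$. Testing against $\ell_j(r-|y-z_j|)_+$ gives at least $3\pi r/4$. So each disc $B_r(z_j)$ contains exactly one atom, of degree $\ell_j$ and within $r/4$ of $z_j$. There are no other atoms.

By (F2) and $D\le1$, the energy outside the discs $B_r(z_j)$ is then bounded along the subsequence. Since the sequence was arbitrary, this bound is uniform on $[0,t_h]$.

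Define
$$
c_j(t)=\frac{\ell_j}\pi\big\langle(y-z_j)\,\chi(|y-z_j|/r),\,Ju\big\rangle .
$$
The second derivatives of this test function vanish in all the discs $B_r(z_l)$. By (14), the $c_j$ are uniformly Lipschitz.

Pass to a subsequence along which $t_h\to t_0$ and the $c_j$, frozen after $t_h$, converge uniformly. Write the limits as $\tilde z_j-z_j$. They identify the atoms found above. Thus, uniformly up to $t_h$ and for fixed $\delta<r/2$,
$$
\|Ju-\mu_{\tilde z}\|_L\to0,\qquad\int_{B_\delta(\tilde z_j)}e_\sigma(u)\ge\pi\log(\delta/\sigma)+\gamma-o(1).\tag{16}
$$

*Step 3: the limiting current.* Let $\hat p=p(u)/|u|$, with $\hat p=0$ where $u=0$. Then $\mathsf T(u)=\hat p\otimes\hat p+\nabla|u|\otimes\nabla|u|$ almost everywhere. From (16) and $D\le1$,
$$
\int_{B_L\setminus\cup B_\delta(\tilde z_j)}|\hat p|^2\le2\pi n\log(1/\delta)+C+o(1).\tag{17}
$$
Along a further subsequence, $\hat p$ converges weakly in space-time, away from the trajectories, to a field $p_\infty$. The current $p(u)$ has the same distributional limit there, because $|u|\to1$ in $L^2$.

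Use test functions that are locally constant near the $\tilde z_j$. Equation (16) determines the curl of $p_\infty$. Equation (13), together with $q\to0$ in $L^2(B_L)$, determines its divergence. For almost every $t$, the difference $g=p_\infty-p_{\tilde z}$ is thus curl free and divergence free on the punctured plane, with zero circulation and flux about each puncture.

So $g_1-ig_2$ is holomorphic there and has no residues. A Laurent term of order $-2$ or lower would make the integral in (17) grow at least like $\delta^{-2}$, which is excluded. Hence $g_1-ig_2$ is entire. It is square integrable, by (17) and neutrality, so it vanishes. We conclude that $p_\infty=p_{\tilde z}$.

*Step 4: control of the defect.* Write $t\wedge t'=\min(t,t')$. For $t\in[0,T]$ define the bounded function
$$
F(t)=\sum_j|\tilde z_j-z_j|(t\wedge t_0)+\limsup_{h\to0}\,(D_++Q)(t\wedge t_h).
$$
With $\Omega_\delta=B_L\setminus\cup_jB_\delta(\tilde z_j)$, define also
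$$
\Lambda_L(t)=\limsup_{h\to0}\int_0^{t\wedge t_h}\Big[\mathcal H_L+\tfrac12\int_{\Omega_{r/2}}\big(|\hat p-p_{\tilde z}|^2+|\nabla|u||^2\big)\Big]dt'.
$$
Split $\mathcal H$ into the contributions of the cores $B_\delta(\tilde z_j)$, of $\Omega_\delta$ and of $|y|>L$. Use (16) on the cores. On $\Omega_\delta$, expand $|\hat p|^2$ about $p_{\tilde z}$ and use (8). The bracket in $\Lambda_L$ is then at most
$$
D+W(z)-W(\tilde z)-\int_{\Omega_\delta}p_{\tilde z}\cdot(\hat p-p_{\tilde z})+C\delta+CL^{-2}+o(1).
$$
The time integral of the cross term tends to zero by Step 3. The function $W$ is Lipschitz on the configurations considered. Applying the reverse Fatou lemma and letting $\delta\to0$, we get
$$
\Lambda_L(t)\le C\int_0^{t\wedge t_0}F+CL^{-2}.\tag{18}
$$

*Step 5: conclusion.* Integrate (14) with the test function that defines $c_j$. Its second derivatives are supported in $\Omega_{r/2}$. There, $\mathsf T(u)$ is the sum of $p_{\tilde z}\otimes p_{\tilde z}$, of cross terms that tend weakly to zero, and of quadratic terms controlled by $\Lambda_L$. By (9) and (3),
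$$
(\tilde z_j-z_j)(t\wedge t_0)=\int_0^{t\wedge t_0}\big[M(\tilde z_j-z_j)+v_j(\tilde z)-v_j(z)\big]dt'+O(\Lambda_L(t)).
$$
In (15), the pairings with $Ju-\mu_z$ converge to pairings of $\varphi_S$ and $\mathcal D\varphi_S$ with $\mu_{\tilde z}-\mu_z$. These are bounded by $C\sum_j|\tilde z_j-z_j|$, with $C$ independent of $L$. Finally, (12) controls $Q$.

These three estimates, with Step 1 and (18), give $F(t)\le C\int_0^tF+CL^{-2}$. Letting $L\to\infty$ and applying Gronwall's lemma yields $F\equiv0$.

In particular $F(T)=0$, so both inequalities defining $t_h$ are strict at $t_h$ for small $h$. By continuity $t_h=T$. Equation (16) with $\tilde z=z$ gives the conclusion along the subsequence. Every sequence $h\to0$ has such a subsequence, which proves the theorem. ∎

### Appendix D: Infinite distance and the passage period

*Proof of Theorem 2.* Let $\Psi$ solve (1) with the added potential $\frac12\omega^2|x|^2$. Let $\ddot\alpha=\omega^2/\alpha^3$ with $\alpha(0)=1$. Direct substitution shows that [10]
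$$
\psi(x,t)=\alpha^{-1}\,\Psi(x/\alpha,\hat t)\,e^{i\dot\alpha|x|^2/(2h\alpha)},\qquad\hat t=\int_0^t\alpha^{-2}dt',
$$
solves (1). The prefactors cancel in $w=\psi/\Phi$. The quantity $\rho_c\,dt$ is invariant, and so is $w(\varepsilon a\,\cdot\,)$ when $a$ is computed from the central density of each picture.

For a divergent beam, take $\omega=0$ and $\alpha=1+\kappa t$. Then $\hat t<1/\kappa<T_*$. Theorem 1 applies to the collimated beam on $[0,1/\kappa]$, with $S=0$ by symmetry. Its central density is bounded above and below on this interval. Hence $s_\infty<\infty$, and the rescaling (4) preserves uniform convergence.

For the Thomas–Fermi beam, take $\omega^2=2$ and $\alpha=\sqrt{1+2t^2}$. Then $\hat t=s<\pi/(2\sqrt2)$, and the background becomes $\eta e^{-i\hat t/h}$, with $M=0$ and $\rho_c=1$.

Take for $\mathcal H$ the conserved integral in (F4), and set $Q=0$. The $C^1$ estimate on $\eta$ gives the energy comparison in (11), and (13) and (14) hold with $U=0$. The excess $D$ is constant, so (15) holds with $\varphi_L=0$. Appendix C therefore applies on $[0,\pi/(2\sqrt2)]$. ∎

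*Love's period.* Set the conserved distance $\Delta R$ equal to $1$. Let $(\mathsf x,\mathsf y)$ be the relative position of the two positive vortices. Conservation of $W$ and the equations of motion give
$$
\frac1{1-\mathsf y^2}-\frac1{1+\mathsf x^2}=k,\qquad\dot{\mathsf y}=\frac{2\mathsf x}{k(1+\mathsf x^2)^2}.
$$
This curve is closed exactly when $k<1$. With $\mathsf y=\Delta r\cos\theta$, the time between successive zeros of $\mathsf x$ is
$$
\frac k{1+k}\int_0^{\pi/2}\frac{(1+k\sin^2\theta)^2\,d\theta}{(1-k^2\sin^2\theta)^{3/2}}=\frac2k\Big[\frac{E(k^2)}{1-k^2}-K(k^2)\Big].
$$
Time scales as the square of length, which gives (5).

### Appendix E: Phase drift across the shock

We use the standard self-similar solution [3,13] in the variable $\zeta=x/t$. Its Riemann invariants are $\lambda_1=-1$, $\lambda_3=v_L-1$ and $\lambda_4=1$. The remaining invariant $\lambda_2$ increases from $\lambda_1$ at the harmonic edge $\zeta_{\rm h}$ to $\lambda_3$ at the soliton edge $\zeta_{\rm sol}$.

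The local periodic wave has speed $c=\frac12\sum_l\lambda_l$. Its wavelength and elliptic parameter are
$$
\mathcal L=\frac{2K(m)}{\sqrt{(\lambda_4-\lambda_2)(\lambda_3-\lambda_1)}},\qquad m=\frac{(\lambda_2-\lambda_1)(\lambda_4-\lambda_3)}{(\lambda_4-\lambda_2)(\lambda_3-\lambda_1)},
$$
and it is located at
$$
\zeta=c+\frac{(\lambda_3-\lambda_2)(\lambda_2-\lambda_1)K}{(\lambda_3-\lambda_2)K-(\lambda_3-\lambda_1)E}.\tag{19}
$$
Its density obeys $\rho_x^2=4(\rho-\rho_1)(\rho-\rho_2)(\rho-\rho_3)$, with minimum $\rho_1=\frac14(\lambda_2+\lambda_3)^2$. Its velocity is $v=c+I/\rho$, where $I^2=\rho_1\rho_2\rho_3$ and $I$ has the sign of $-(\lambda_2+\lambda_3)$. Denoting the period average by $\langle v\rangle$, Ref. [3] defines
$$
\Gamma=v_L\zeta_{\rm h}-v_R\zeta_{\rm sol}+\int_{\zeta_{\rm h}}^{\zeta_{\rm sol}}\langle v\rangle\,d\zeta .
$$

Bernoulli's equation shows that the phase $\phi$ of the periodic wave satisfies
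$$
-\partial_t\phi=\Omega+cv,\qquad\Omega=\tfrac12(\rho_1+\rho_2+\rho_3-c^2).
$$
Wherever $I\ne0$, the Whitham equations therefore include $\partial_t\langle v\rangle+\partial_x(\Omega+c\langle v\rangle)=0$. In self-similar form,
$$
\langle v\rangle=-\frac d{d\zeta}\big[\Omega+(c-\zeta)\langle v\rangle\big].\tag{20}
$$
At each edge, $\Omega+c\langle v\rangle$ equals the value of $\rho+v^2/2$ on the adjacent plateau.

If $v_L\le1$, then $I>0$ inside the shock. Integrating (20) gives
$$
\Gamma=\rho_L+\tfrac12v_L^2-1=\tfrac34v_L^2-v_L .
$$

If $v_L>1$, then $I$ changes from positive to negative at the vacuum point $\zeta_{\rm vp}$, where $\lambda_2=-\lambda_3$. Near a deep trough $\rho\simeq\rho_1+\rho_2\rho_3x^2$. Hence $\int I\rho^{-1}dx$ over one period tends to $\pm\pi$ as $I\to0^\pm$.

So $\langle v\rangle$ drops by $2\pi/\mathcal L$ across $\zeta_{\rm vp}$, while $\Omega$ and $c$ are continuous. Integrating (20) on both sides adds to $\Gamma$ the term $-2\pi\nu$, with
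$$
\nu=(c-\zeta_{\rm vp})/\mathcal L .
$$
This is the rate at which troughs cross the vacuum point. At that point $c=0$, $\mathcal L=2K/v_L$ and $m=(2/v_L-1)^2$. Equation (19) gives
$$
\zeta_{\rm vp}=-\frac{2(v_L-1)(2-v_L)\,K}{v_L\,[E-(1-\sqrt m)K]},
$$
which yields (7).

As a check, let $v_L\to2$. Equation (7) gives $\nu\to4/\pi$ and $\Gamma\to-7$. In this limit the shock degenerates into the rarefaction $v=\frac23(\zeta-1)$ on $-2<\zeta<1$, for which the definition of $\Gamma$ gives $-4-3=-7$ directly.
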